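\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs,amscd}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Af}{\mathfrak{A}}
\newcommand{\Sf}{\mathfrak{S}}
\newcommand{\Cs}{\mathscr{C}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calMc}{\overline{\mathcal{M}}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\divi}{div}

\title{The Wiman-Edge pencil via Klein four-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

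\begin{abstract}
In 2017 Dolgachev, Farb and Looijenga showed that the smooth members of the Wiman-Edge pencil form the universal family of genus $6$ curves with a faithful action of $\Af_5$. Their proof rests on Mukai's description of canonical curves of genus $6$. We give a short, direct proof. The quotients of such a curve by the Klein four-groups in $\Af_5$ are rational, and the quotient maps are cross ratios that embed the curve in $\calMc_{0,5}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the pencil $\Cs$ of $\Af_5$-invariant curves in the linear system $|-2K_S|$ on the quintic del Pezzo surface $S$. Every smooth curve of genus $6$ with a faithful $\Af_5$-action occurs in $\Cs$ exactly once (Theorem \ref{thm:main}), and the same holds for families of such curves (Theorem \ref{thm:universal}). These are Theorems 3.3 and 3.4 of Dolgachev-Farb-Looijenga \cite{DFL}. Our aim is to show that they follow from the Riemann-Hurwitz formula and the configuration of the ten lines on $S$.

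\subsection*{The Wiman-Edge pencil}
Wiman \cite{Wiman} found a curve of genus $6$ with automorphism group $\Sf_5$ in 1895, and Edge \cite{Edge} showed in 1981 that it moves in a pencil of curves with $\Af_5$-symmetry. Modern accounts are given by Inoue-Kato \cite{IK} and Cheltsov-Shramov \cite{CS}.

We know of two proofs that the pencil is universal. The one in \cite{DFL} shows, case by case, that a genus $6$ curve with $\Af_5$-action is not hyperelliptic, trigonal, bielliptic or a plane quintic. A theorem of Mukai \cite{Mukai} then puts its canonical model on a possibly singular quintic del Pezzo surface. This surface is shown to be smooth, and its uniqueness \cite{SB} is used to extend the action to it. The second proof, by Farb and Looijenga \cite{FL}, is topological. It enumerates the $18$ coverings with group $\Af_5$ of an orbifold of type $(0;3,2,2,2)$ and shows that the mapping class group permutes them transitively. This gives a uniformization of the base as well, but it produces the family abstractly and not as a family of curves on $S$.

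\subsection*{This paper}
We construct the embedding in $S$ directly from the action. The ten subgroups of order $3$ in $\Af_5$ each fix two points of the curve. The quotient by any of the five Klein four-groups is rational, and has three fibers made up of these pairs of points. The pairs are distributed over the fibers exactly as the ten lines are distributed over the singular fibers of the five conic bundles of $S$. So there is one and only one map to $S$ that pulls the ten lines back to the ten pairs. It is equivariant because it is unique, and its image lies in the pencil because a function invariant under a rotation of order $3$ cannot have a simple pole at the center.

The proof has no case distinction. It uses no structure theory of genus $6$ curves, no character tables and no enumeration of coverings, and it works over an arbitrary base.

Several ingredients are borrowed, although we prove them again. The count of irregular orbits in Lemma \ref{lemma:fixed} is that of \cite[Proposition 3.2]{DFL}; see also \cite{CS}. The twenty base points of the pencil and its members made up of five conics go back to Edge. It is noted in \cite[\S 2.2]{DFL} that a Klein four-group acts fiberwise on each conic bundle of $S$, and our argument reverses that observation. The link between these conic bundles and the pencils of degree $4$ on a genus $6$ curve is classical, and the model of $S$ that we work with was used for the Wiman-Edge pencil in \cite{COGS}. What we believe to be new is Proposition \ref{prop:map} and the proof of universality based on it.

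\subsection*{Section-by-section outline}
Section \ref{sect:surface} fixes coordinates on $S$ and defines the pencil. Section \ref{sect:modular} treats first a single curve, then families, and finally the map to $\calM_6$.

\subsection*{Conventions}
We work over $\C$ and write $G$ for $\Af_5$. A \emph{$G$-curve} is a smooth connected projective curve of genus $6$ with a faithful action of $G$. A map is \emph{equivariant} if it commutes with every element of $G$. Pullbacks of divisors are scheme-theoretic preimages. We write $Z_{ij}\subset G$ for the subgroup of order $3$ that fixes $i$ and $j$, and $V_m\subset G$ for the Klein four-group that fixes $m$.

\section{The quintic del Pezzo surface}\label{sect:surface}

\subsection{Lines and cross ratios}
The facts in this subsection are standard; see \cite{Keel} and \cite[\S 8.5]{CAG}. We take for $S$ the moduli space $\calMc_{0,5}$, on which $\Sf_5$ acts by relabeling the marked points. Its boundary consists of ten $(-1)$-curves $L_{ij}=L_{ji}$, the \emph{lines}, where $L_{ij}$ is the locus on which the $i$th and $j$th points come together. The lines generate $\Pic(S)$ and are permuted by $\Sf_5$ according to their labels. Two distinct lines meet, once and transversally, precisely when their labels are disjoint. Their sum $C_\infty$ lies in $|-2K_S|$. It is ample, with
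\[
C_\infty\cdot L_{ij}=2,\qquad C_\infty^2=20,
\]
and by adjunction every member of $|C_\infty|$ has arithmetic genus $6$.

Normalize the five points to be $(0,1,\infty,x,y)$. Then $(x,y):S\to\Pb^1\times\Pb^1$ is the blowup of $(0,0)$, $(1,1)$ and $(\infty,\infty)$, with exceptional curves $L_{23}$, $L_{13}$ and $L_{12}$ respectively. The other seven lines are the strict transforms of the rulings through these points and of the diagonal. The cross ratios $x$, $y$ and $w:=x/y$ are the morphisms $S\to\calMc_{0,4}=\Pb^1$ that forget the $5$th, $4$th and $2$nd point. Their fibers over $0,1,\infty$ are as follows.
\begin{equation}\label{table}
\begin{array}{c|c|c|c}
 & 0 & 1 & \infty\\ \hline
x & L_{14}+L_{23} & L_{24}+L_{13} & L_{34}+L_{12}\\
y & L_{15}+L_{23} & L_{25}+L_{13} & L_{35}+L_{12}\\
w & L_{14}+L_{35} & L_{45}+L_{13} & L_{15}+L_{34}
\end{array}
\end{equation}
Each row lists the three ways of splitting the four remaining labels into two pairs.

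\subsection{The invariant pencil}
The following lemma is well known. It serves only to define $\Cs$.

\begin{lemma}\label{lemma:pencil}
The $G$-invariant members of $|-2K_S|$ form a pencil, on which $\Sf_5/G$ acts nontrivially.
\end{lemma}

\begin{proof}
Let $U=H^0(S,\Oc_S(C_\infty))^G$ be the space of invariant rational functions with at most simple poles along the lines and no other poles. As $G$ has no nontrivial character, the invariant members of $|C_\infty|$ are the divisors $C_\infty+\divi(u)$ with $0\ne u\in U$.

The polar part of $u\in U$ along $L_{12}$ is a $Z_{12}$-invariant section of a line bundle of degree $2$ on $L_{12}$. If it vanishes, then by symmetry $u$ has no poles and is constant. The group $Z_{12}$ acts nontrivially on $L_{12}$, since it permutes the points where $L_{34}$, $L_{35}$, $L_{45}$ meet it. So it acts on the $3$-dimensional space of sections with three distinct characters, and $\dim U\le 2$.

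The stabilizer $\Sf_4$ of the label $5$ acts on the target of $x$ as the full permutation group of $\{0,1,\infty\}$. So $\Af_4$ fixes two other points of $\Pb^1$, and $(12)$ exchanges them. Let $Y$ and $Y'$ be the fibers over these points. We have $Y\cdot L_{ij}=1$ if $5\in\{i,j\}$, and $Y\cdot L_{ij}=0$ otherwise. Hence the sum of the five $G$-translates of $Y$ has degree $2$ on every line, and is an invariant member of $|C_\infty|$. It contains $Y$ but not $Y'$, so it differs from $C_\infty$ and is moved by $(12)$.
\end{proof}

This is the \emph{Wiman-Edge pencil} $\Cs$. By the lemma, $U$ has a basis $1,t$ such that odd permutations take $t$ to $-t$. The members other than $C_\infty$ are then
\[
C_\lambda:=C_\infty+\divi(t-\lambda),\qquad\lambda\in\C,
\]
and $\Sf_5/G$ acts on them by the involution $\iota(\lambda)=-\lambda$. The member $C_0$ is the \emph{Wiman curve}. Let $\calB^\circ\subset\C$ be the set of $\lambda$ for which $C_\lambda$ is smooth, and let $\Cs^\circ\subset S\times\calB^\circ$ be the family of smooth members.

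Every smooth member is a $G$-curve. Indeed, it is ample, so it is connected and meets $C_\infty$. The simple group $G$ fixes no point of $C_\infty$ and hence acts faithfully on the member.

\section{The modular interpretation of the pencil}\label{sect:modular}

\subsection{Curves of genus $6$ with icosahedral symmetry}\label{subsect:curves}
Let $C$ be a $G$-curve and let $D_{ij}\subset C$ be the fixed point set of $Z_{ij}$, regarded as a reduced divisor. Clearly $gD_{ij}=D_{g(i)g(j)}$ for $g\in G$.

\begin{lemma}[{\bf Ten pairs of points}]\label{lemma:fixed}
The ten sets $D_{ij}$ are pairwise disjoint and have two points each. Every quotient $V_m\bs C$ has genus zero. If $\{i,j,k,l,m\}=\{1,\dots,5\}$, then $D_{ij}+D_{kl}$ is a fiber of $C\to V_m\bs C$.
\end{lemma}

\begin{proof}
Point stabilizers are cyclic, so they have order $1$, $2$, $3$ or $5$. If $G\bs C$ has genus $h$ and $k_e$ orbits have stabilizers of order $e$, then the Riemann-Hurwitz formula reads
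\[
10=60(2h-2)+30k_2+40k_3+48k_5 .
\]
This forces $h=0$, then $k_5=0$ (reduce modulo $5$), and then $(k_2,k_3)=(3,1)$. So $90$ points have a stabilizer of order $2$ and $20$ points have a stabilizer of order $3$. The $15$ involutions are conjugate, as are the $10$ groups $Z_{ij}$. Hence every involution fixes $6$ points, and the $D_{ij}$ are disjoint pairs.

The genus $h'$ of $V_m\bs C$ now satisfies $10=4(2h'-2)+3\cdot 6$, so that $h'=0$. Finally, $V_m$ preserves the partition $\{i,j\}\cup\{k,l\}$ and hence the four-point set $D_{ij}\cup D_{kl}$. It acts freely there, because the $G$-stabilizers of these points have order $3$. So this set is a single regular orbit.
\end{proof}

By the lemma, we can identify $V_5\bs C$, $V_4\bs C$ and $V_2\bs C$ with $\Pb^1$ in such a way that the quotient maps
\[
\xi,\ \eta,\ \zeta:\ C\to\Pb^1
\]
have the fibers listed for $x$, $y$, $w$ in \eqref{table}, with $D$ in place of $L$. We shall use the following obvious fact.
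\begin{itemize}
\item[$(*)$] Two maps to $\Pb^1$ that have the same divisors of zeros and of poles, and are both equal to $1$ on $D_{13}$, coincide.
\end{itemize}

\begin{proposition}[{\bf The cross ratio map}]\label{prop:map}
There is a unique morphism $\phi:C\to S$ with $\phi^*L_{ij}=D_{ij}$ for all $i\neq j$. It is equivariant, and $(x,y)\circ\phi=(\xi,\eta)$.
\end{proposition}

\begin{proof}
Since the $D_{ij}$ are disjoint, the scheme-theoretic preimage of $(0,0)$ under $(\xi,\eta):C\to\Pb^1\times\Pb^1$ is
\[
(D_{14}+D_{23})\cap(D_{15}+D_{23})=D_{23}.
\]
Likewise the preimages of $(1,1)$ and $(\infty,\infty)$ are $D_{13}$ and $D_{12}$. These are Cartier divisors. By the universal property of blowing up, $(\xi,\eta)$ lifts to a morphism $\phi:C\to S$, and $\phi^*L_{ij}=D_{ij}$ for the three exceptional curves. The first two rows of \eqref{table} then give the same equality for six more lines, which leaves only $L_{45}$. The third row now shows that $(*)$ applies to $w\circ\phi$ and $\zeta$. So $w\circ\phi=\zeta$, and comparing the fibers over $1$ gives $\phi^*L_{45}=D_{45}$.

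If $\psi$ is any morphism with $\psi^*L_{ij}=D_{ij}$ for all $i\ne j$, then $x\circ\psi=\xi$ and $y\circ\psi=\eta$ by $(*)$, and so $\psi=\phi$. This applies in particular to $\psi=g^{-1}\phi g$ for $g\in G$, which proves equivariance.
\end{proof}

\begin{theorem}[{\bf Classification of $G$-curves}]\label{thm:main}
The map $\phi$ is an equivariant isomorphism of $C$ onto a member of the Wiman-Edge pencil. There is no other equivariant isomorphism of $C$ onto any member of the pencil.
\end{theorem}

\begin{proof}
The divisor $\Delta:=\phi^*C_\infty=\sum D_{ij}$ is reduced of degree $20$. So $t\circ\phi$ is an invariant rational function on $C$ whose poles are at most simple and lie in $\Delta$. At a point with a stabilizer of order $3$, the order of a pole of an invariant function is divisible by $3$. Hence $t\circ\phi$ has no poles and is a constant $\lambda$. It follows that $\phi(C)\subset C_\lambda$.

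Two points with the same image under $\phi$ lie in one $V_5$-orbit and in one $V_4$-orbit. As $V_4\cap V_5=\{1\}$, the map $\phi$ is injective on the points with trivial stabilizer, and hence birational onto its image. Therefore
\[
\phi(C)\cdot C_\infty=20=C_\lambda\cdot C_\infty .
\]
Since $C_\infty$ is ample, $C_\lambda=\phi(C)$ as divisors. Thus $C_\lambda$ is an integral curve of arithmetic genus $6$ whose normalization $C$ also has genus $6$. So $\phi:C\to C_\lambda$ is an isomorphism.

Let $\psi$ be any equivariant isomorphism of $C$ onto a member of $\Cs$. Then $\psi^*L_{ij}$ is an effective divisor of degree $2$, invariant under the $G$-stabilizer of $\{i,j\}$. This group is noncyclic of order $6$ and so fixes no point of $C$. The divisor therefore consists of two distinct points, and the subgroup $Z_{ij}$ of order $3$ must fix both. Hence $\psi^*L_{ij}=D_{ij}$, and $\psi=\phi$ by Proposition \ref{prop:map}.
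\end{proof}

\subsection{Families}
Let $T$ be a scheme of finite type over $\C$, not necessarily reduced. A \emph{family of $G$-curves} over $T$ is a smooth projective morphism $\pi:X\to T$ with an action of $G$ over $T$ that makes every closed fiber a $G$-curve.

\begin{theorem}[{\bf Universality}]\label{thm:universal}
For every family of $G$-curves $\pi:X\to T$ there is exactly one cartesian square
\[
\begin{CD}
X @>>> \Cs^\circ\\
@V{\pi}VV @VVV\\
T @>{\beta}>> \calB^\circ
\end{CD}
\]
whose upper arrow is equivariant.
\end{theorem}

\begin{proof}
We carry out the construction of Subsection \ref{subsect:curves} over $T$. We use two standard facts about a finite group acting on a smooth projective $T$-scheme in characteristic zero. The fixed subscheme is smooth over $T$ \cite[\S 3]{Edixhoven}. The quotient is flat over $T$ and commutes with base change, because the invariant functions form a direct summand.

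\medskip\noindent
\emph{The map to $S$.} Let $D_{ij}\subset X$ be the fixed subscheme of $Z_{ij}$. By Lemma \ref{lemma:fixed}, these are disjoint Cartier divisors, each an \'etale double cover of $T$, and $V_m\bs X$ is a smooth family of genus zero curves. The group $V_m$ acts freely on $D_{ij}+D_{kl}$, so this divisor is the preimage of a section of $V_m\bs X\to T$. The three disjoint sections obtained in this way identify $V_m\bs X$ with $\Pb^1\times T$. So we again have maps $\xi,\eta,\zeta:X\to\Pb^1$ with fibers as in \eqref{table}.

The fact $(*)$ still holds. Indeed, the ratio of the two maps is a unit on $X$. It comes from $T$ because $\pi_*\Oc_X=\Oc_T$, and it equals $1$ because $D_{13}\to T$ is \'etale and surjective. The proof of Proposition \ref{prop:map} now applies word for word. It gives a unique $\phi:X\to S$ with $\phi^*L_{ij}=D_{ij}$, and this map is equivariant.

\medskip\noindent
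\emph{The map to $\calB^\circ$.} The polar part of $t\circ\phi$ along $D_{ij}$ is a $Z_{ij}$-invariant section of the normal bundle of $D_{ij}$. A generator of $Z_{ij}$ acts on this bundle by a locally constant primitive cube root of unity, so the polar part is zero. Hence $t\circ\phi=\beta\circ\pi$ for a unique regular function $\beta$ on $T$. This means that $(\phi,\pi)$ maps $X$ into the pullback of the pencil along $\beta$. By Theorem \ref{thm:main}, $\beta$ takes its values in $\calB^\circ$ and this map is an isomorphism on every closed fiber. Both families are smooth and proper over $T$, so it is an isomorphism.

\medskip\noindent
\emph{Uniqueness.} Any square as in the theorem gives an equivariant map $\psi:X\to S$. By Theorem \ref{thm:main}, $\psi^*L_{ij}$ agrees with $D_{ij}$ on every closed fiber, and so it is an \'etale double cover of $T$. The group $Z_{ij}$ of order $3$ preserves this double cover and must act trivially on it. So $\psi^*L_{ij}$ is contained in $D_{ij}$, and is then equal to it. Thus $\psi=\phi$, and the lower arrow is determined by $t\circ\phi$.
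\end{proof}

\begin{remark}
Farb and Looijenga \cite[\S 2.1]{FL} caution that the extra symmetry of the Wiman curve can spoil the uniqueness of the upper arrow. The extra automorphisms are odd permutations, which normalize $G$ but do not commute with it. They are therefore not equivariant in the strict sense used here.
\end{remark}

\subsection{Forgetting the action}
It remains to decide when two smooth members are isomorphic as abstract curves. For this we recall the form of Hurwitz's bound that its usual proof gives \cite[\S V.1]{FK}: for a curve of genus $g\ge2$, the order of the automorphism group is either $84(g-1)$ or at most $48(g-1)$. (The two smallest positive values of $2h-2+\sum(1-1/e_i)$ are $1/42$ and $1/24$.)

\begin{lemma}\label{lemma:onlyone}
If $C$ is a $G$-curve, then $G$ is the only subgroup of $\Gamma:=\Aut(C)$ isomorphic to $\Af_5$.
\end{lemma}

\begin{proof}
Suppose that $G'$ is another one. A proper subgroup of $\Af_5$ has index at least $5$, so $|\Gamma|\ge|GG'|\ge300$. By Hurwitz's bound $|\Gamma|=420$, and $G$ has index $7$. It is not normal, for otherwise $G'$ would map nontrivially to a group of order $7$. As $G$ is simple, $\Gamma$ acts faithfully on $\Gamma/G$ and so embeds in $\Sf_7$. The normalizer in $\Sf_7$ of a subgroup of order $7$ has order $42$. Hence $\Gamma$ has $60/d$ Sylow $7$-subgroups for some divisor $d$ of $6$. But none of $60$, $30$, $20$, $10$ is congruent to $1$ modulo $7$.
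\end{proof}

\begin{theorem}[{\bf The map to $\calM_6$}]\label{thm:abstract}
Every isomorphism $C_\lambda\to C_\mu$ between smooth members of $\Cs$ is the restriction of a unique element of $\Sf_5$. In particular, $\calB^\circ\to\calM_6$ factors through an injection $\langle\iota\rangle\bs\calB^\circ\hookrightarrow\calM_6$. A curve of genus $6$ whose automorphism group properly contains $\Af_5$ is isomorphic to the Wiman curve, and that group is $\Sf_5$.
\end{theorem}

\begin{proof}
Let $f:C_\lambda\to C_\mu$ be an isomorphism. By Lemma \ref{lemma:onlyone}, conjugation by $f$ is an automorphism of $G$. Since $\Aut(\Af_5)=\Sf_5$, there is a unique $\sigma\in\Sf_5$ with $fgf^{-1}=\sigma g\sigma^{-1}$ for all $g\in G$. Then $\sigma^{-1}f$ is an equivariant isomorphism of $C_\lambda$ onto a member of $\Cs$. By Theorem \ref{thm:main} it is the inclusion, so that $f$ is the restriction of $\sigma$. The other assertions follow from Theorem \ref{thm:main} and the fact that odd permutations take $C_\lambda$ to $C_{-\lambda}$.
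\end{proof}

\end{document}
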